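\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\wh}{\widehat}
\newcommand{\cl}[1]{\overline{\langle #1\rangle}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Point pushing and profinite rigidity]{Point pushing and the profinite rigidity of hyperbolic four-punctured sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cheetham-West's theorem that a hyperbolic four-punctured sphere bundle over the circle is determined, among compact 3-manifolds, by the profinite completion of its fundamental group. Filling in one puncture reduces the problem to one about a closed curve on the three-punctured sphere, which we solve using intersection numbers and $2\times 2$ matrices.
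\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}
\noindent The finite quotients of the fundamental group of a 3-manifold $M$ are recorded by its profinite completion $\wh{\pi_1(M)}$, and one would like to know when they determine $M$. Our 3-manifolds are compact and connected, with any boundary spheres capped off. They need not be orientable. We call one {\it hyperbolic} if its interior has a complete hyperbolic metric of finite volume, and we write $\Sigma_{g,p}$ for the orientable surface of genus $g$ with $p$ punctures.

\medbreak Wilton and Zalesskii \cite{WZ17,WZ19} showed that the completion detects hyperbolicity, and Jaikin-Zapirain \cite{JZ} showed that it detects fibering. Liu \cite{Liu} matched up the fibered classes of hyperbolic manifolds with isomorphic completions. Following the work of Bridson, Reid and Wilton \cite{BRW} on $\Sigma_{1,1}$ bundles, Cheetham-West combined these results with the congruence subgroup property and omnipotence of $\Mod(\Sigma_{0,4})$ to obtain the following.

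\begin{theorem}[\cite{CW}, Theorem 1.1]\label{main}
Suppose that $M$ is hyperbolic and fibers over $S^1$ with fiber $\Sigma_{0,4}$. Then every 3-manifold $N$ with $\wh{\pi_1(N)}\cong\wh{\pi_1(M)}$ is homeomorphic to $M$.
\end{theorem}

By a much longer argument, Xu \cite{Xu26} has since extended this to all finite-volume hyperbolic 3-manifolds; see also \cite{Hou,OAI}. Here we prove Theorem~\ref{main} directly. The proof does not use the theorems of Liu or Jaikin-Zapirain, the congruence subgroup property, omnipotence, or the rigidity of any other manifold. Apart from classical facts it has two inputs, stated in Section~\ref{sec:inputs}: the Wilton--Zalesskii theorem, which \cite{CW} also uses, and a fibering criterion of Friedl and Vidussi.

\medbreak The idea is that a power of the monodromy pushes one puncture around a loop $\gamma$ in $\Sigma_{0,3}$. A cyclic cover of $M$ is therefore the complement of the graph of $\gamma$ in $\Sigma_{0,3}\times S^1$. One homology calculation in this picture shows that $N$ has a matching fibration. What remains is to recover $\gamma$.

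\begin{theorem}\label{curves}
Let $Y$ be $\Sigma_{0,3}$ with its complete hyperbolic metric of finite area, and let $\Pi=\pi_1(Y)$. Let $\theta$ be an automorphism of $\wh\Pi$ taking the closure of each peripheral subgroup to a conjugate of itself. Suppose that $\gamma,\delta\in\Pi$ are hyperbolic and that $\theta(\gamma)$ is conjugate to $\delta^\mu$, where $\mu\in\wh\Z^\times$. Then $\mu=\pm1$, and some isometry of $Y$ fixing each puncture takes the free homotopy class of $\gamma$ to that of $\delta^\mu$.
\end{theorem}

Several ingredients have precedents. Forgetting a puncture underlies the congruence subgroup property in genus zero \cite{DDH}, and Dehn filling of profinite isomorphisms was developed by Xu \cite{Xu24b}. Intersection numbers in finite covers are used to study curves in \cite{BZ,WX}. The principle that matched curves constrain an isomorphism of profinite surface groups appears in \cite{Xu26,Hou}. General results of the form $\mu=\pm1$ for hyperbolic 3-manifolds are due to Xu \cite{Xu25} and Hanany \cite{Han}. The closest result to Theorem~\ref{curves} is in \cite{XuCurves}, which deduces the rigidity of curves on surfaces from the general theorem of \cite{Xu26}. We argue in the opposite direction, and we rely on none of the results in this paragraph.

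\section{Preliminaries}\label{sec:prelim}
We pass freely between punctures and boundary circles. A bar denotes closure in a profinite completion. For standard facts about profinite groups see \cite{RZ}.

\medbreak Let $M$ be a hyperbolic 3-manifold with boundary. A {\it cusp subgroup} of $\pi_1(M)$ is a conjugate of the fundamental group of a boundary component. A {\it profinite cusp} is a conjugate in $\wh{\pi_1(M)}$ of the closure of a cusp subgroup. If $M$ fibers with fiber group $F$, then the sequence
$$1\to\wh F\to\wh{\pi_1(M)}\to\wh\Z\to1$$
is exact, and so $\wh{\pi_1(M)}$ is torsion-free. A cusp subgroup $P$ is generated by a loop $x\in F$ around a puncture and an element with nonzero image in $\Z$. Hence $\overline P\cap\wh F=\cl{x}\cong\wh\Z$, and $\overline P\cong\wh\Z^2$ for a torus cusp. Since $\wh F\,\overline P$ is open, every profinite cusp is $\wh F$-conjugate to the closure of a cusp subgroup. Consequently,
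\begin{equation}\label{punctures}
\parbox{0.85\textwidth}{the intersections of $\wh F$ with the profinite cusps are exactly the $\wh F$-conjugates of the groups $\cl{x}$, for $x$ a loop around a puncture.}
\end{equation}

\medbreak Put $\Sigma=\Sigma_{0,4}$. Its extended mapping class group is
$$\Mod^\pm(\Sigma)\cong V\rtimes PGL(2,\Z),\qquad V=(\Z/2\Z)^2,$$
acting affinely on the quotient of a torus by $\pm1$ (see \cite[Proposition 2.7]{FM}). The group $V$ acts faithfully on the punctures, and pseudo-Anosov classes map to hyperbolic matrices.

\medbreak Fill in the fourth puncture of $\Sigma$ to obtain $Y$, and use it as the basepoint of $\Pi=\pi_1(Y)$. For any $\varphi\in\Mod^\pm(\Sigma)$, the power $\varphi^{12}$ preserves the orientation and every puncture. The pure mapping class group of $Y$ is trivial, so the Birman exact sequence \cite[Theorem 4.6]{FM} gives $\varphi^{12}=\Push(\gamma)$ for a unique $\gamma\in\Pi$. With the appropriate sign convention, the 12-fold cyclic cover of the mapping torus $M_\varphi$ is then the exterior of the knot
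\begin{equation}\label{knot}
\{(\gamma(s),s): s\in\R/\Z\}\subset Y\times\R/\Z,
\end{equation}
fibered by the second coordinate. If $M_\varphi$ is hyperbolic, then $\varphi^{12}$ is pseudo-Anosov. In that case $\gamma$ is hyperbolic, because pushing around a trivial or peripheral loop gives a power of a Dehn twist.

\medbreak Let $K_j$ be the intersection of the subgroups of index at most $j$ in $\Pi$, and let $Y_j\to Y$ be the corresponding cover. For $\gamma\in\Pi$ of order $n$ in $\Pi/K_j$, let $\gamma_j$ be the closed lift of $\gamma^n$ at the basepoint of $Y_j$. The group $\wh\Pi$ acts on $Y_j$ through the deck group $\Pi/K_j$. A dot denotes algebraic intersection number. The next lemma is a familiar use of subgroup separability; compare \cite[\S6]{WX}.

\begin{lemma}\label{cross}
If $\gamma\in\Pi$ is hyperbolic, then for every large $j$ there is $g\in\Pi$ with $\gamma_j\cdot g\gamma_j\ne0$.
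\end{lemma}
\begin{proof}
Since $Y$ has no simple closed geodesic, the axis of $\gamma$ crosses the axis of a conjugate of $\gamma$. High powers of these two elements generate a Schottky group $H$, and they are represented in the one-holed torus $\HH^2/H$ by curves crossing once. By Scott's theorem \cite{Sco}, a compact neighborhood of these curves embeds in a finite cover of $Y$. For large $j$ this cover is covered by $Y_j$, where the full preimages of the two curves have nonzero intersection number. Each of their components is a multiple of a translate of $\gamma_j$, so two such translates have nonzero intersection number.
\end{proof}

\section{Theorems of Wilton--Zalesskii and Friedl--Vidussi}\label{sec:inputs}
Both of the following theorems rest on the work of Agol and Wise.

\begin{theorem}[\cite{WZ17}, \cite{WZ19}]\label{WZ}
Let $M$ be a hyperbolic surface bundle with nonempty boundary, let $N$ be a 3-manifold, and let $\Phi:\wh{\pi_1(M)}\to\wh{\pi_1(N)}$ be an isomorphism. Then $N$ is hyperbolic, and $\Phi$ takes the set of profinite cusps of $M$ onto that of $N$.
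\end{theorem}

The assertion about cusps is recorded in this form in \cite[Lemma 6.3]{Xu24a}. The references treat orientable manifolds, and the general case reduces to that one. Indeed, $\pi_1(N)$ is residually finite and hence torsion-free, so $\partial N$ contains no projective plane. Choose an open normal subgroup $U$ of the common completion that defines orientable covers of $M$ and $N$, and apply the theorem to these covers. Then $N$ has a hyperbolic finite cover, and so is hyperbolic. The closures of the cusp subgroups of either cover, one for each cusp, form a malnormal family in $U$ \cite[Lemma 4.5]{WZ19}. Hence the profinite cusps of $M$, and equally those of $N$, are the normalizers of the profinite cusps of $U$.

\begin{theorem}[\cite{FV}, Theorem 1.1]\label{FV}
Let $N$ be an orientable 3-manifold whose boundary consists of tori, and let $0\neq\xi\in H^1(N;\Z)$ be a nonfibered class. Then some finite quotient of $\pi_1(N)$ has vanishing twisted Alexander polynomial. That is, $N$ has a finite regular cover $N'$ for which the Alexander module $H_1(N';\Q[t^{\pm1}])$ defined by $\xi$ has positive rank.
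\end{theorem}

We use this through the following consequence, in the manner of Boileau and Friedl \cite{BF}.

\begin{cor}\label{fibers}
Let $N$ be hyperbolic and let $\xi:\pi_1(N)\to\Z$ be nonzero. If the kernel of $\wh\xi:\wh{\pi_1(N)}\to\wh\Z$ is topologically finitely generated, then $\xi$ is fibered.
\end{cor}
\begin{proof}
Suppose that $N$ is orientable and $\xi$ is not fibered. With $N'$ as above, the finite cyclic covers of $N'$ dual to $\xi$ have unbounded first Betti number. But each of their completed fundamental groups is generated by one element together with a fixed open subgroup of $\ker\wh\xi$, a contradiction. If $N$ is nonorientable, the orientable case applied to its double cover shows that $\ker\xi$ is finitely generated, and Stallings' fibration theorem \cite[Chapter 11]{Hem} applies.
\end{proof}

\section{Detecting the fibration using profinite completions}\label{sec:fiber}
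Let $M=M_\varphi$ and $N$ be as in Theorem~\ref{main}. Regard $\pi_1(M)$ and $\pi_1(N)$ as dense subgroups of their common completion $G$. Let $\xi:\pi_1(M)\to\Z$ be the class of the fibration. Its kernel $F=\pi_1(\Sigma)$ is generated by loops $x_1,\dots,x_4$ around the punctures.

\begin{lemma}\label{slope}
Each $\cl{x_i}$ is conjugate in $G$ to $\cl{y_i}$ for some $y_i\in\pi_1(N)$.
\end{lemma}
\begin{proof}
By symmetry we may take $i=4$, so that $x=x_4$ is a meridian of the knot \eqref{knot}. By Lemma~\ref{cross}, some $Y_j$ contains a closed curve $c$ with $c\cdot\gamma_j\ne0$. Let $D=\Pi/K_j$, let $n$ be the order of $\gamma$ in $D$, and put
$$r=\sum_{d\in D}(c\cdot d\gamma_j)\,d\ \in\Z[D].$$
The preimage of the knot in $Y_j\times\R/n\Z$ is the disjoint union of the graphs of the loops $d\gamma_j$, for $d\in D$. Its exterior $M'$ is a finite cover of $M$ on which $D$ acts by deck transformations. Let $P=\langle x,\ell\rangle$ be the cusp subgroup of $\pi_1(M')$ at the graph of $\gamma_j$, where $\ell$ is a longitude.

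\medbreak We claim that the homomorphism
$$P\to H_1(M';\Z),\qquad z\mapsto r[z],$$
has kernel $\langle x\rangle$. The singular torus $c\times\R/n\Z$ meets the graph of $d\gamma_j$ algebraically $c\cdot d\gamma_j$ times, and the meridian of that graph has class $d[x]$. Deleting small discs around the intersection points gives $r[x]=0$. On the other hand, the projection of $r[\ell]$ to $Y_j$ has intersection number $\sum_d(c\cdot d\gamma_j)^2>0$ with $c$. So $r[\ell]$ has infinite order, and the claim follows.

\medbreak Let $U=\overline{\pi_1(M')}$, and let $N'$ be the cover of $N$ with group $U\cap\pi_1(N)$. The abelianization of $U$ is $H_1(M';\Z)\otimes\wh\Z=H_1(N';\Z)\otimes\wh\Z$. Each $d\in D$ acts on it as conjugation by an element of $G$, which by density can be chosen in $\pi_1(N)$. Hence $r$ preserves $H_1(N';\Z)$. By Theorem~\ref{WZ}, $\overline P\cong\wh\Z^2$ is conjugate in $U$ to $\overline Q$ for a cusp subgroup $Q$ of $\pi_1(N')$. Thus $Q\cong\Z^2$ and $\overline Q=Q\otimes\wh\Z$. The conjugation identifies the two maps
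$$P\to H_1(M';\Z)\quad\text{and}\quad Q\to H_1(N';\Z)$$
given by $z\mapsto r[z]$, once they are tensored with $\wh\Z$. Since $\wh\Z$ is flat over $\Z$, the kernel of the second map is cyclic, and its closure is conjugate to $\cl{x}$.
\end{proof}

\begin{prop}\label{samefiber}
The manifold $N$ fibers over $S^1$ with fiber $\Sigma$ and with a fiber group whose closure is $\wh F$. Its punctures can be numbered so that loops $x_i'$ around them have $\cl{x_i'}$ conjugate to $\cl{x_i}$ in $\wh F$.
\end{prop}
\begin{proof}
By Lemma~\ref{slope}, the closed normal subgroup of $G$ generated by $y_1,\dots,y_4$ is $\wh F$. So the quotient of $\pi_1(N)$ by the normal closure of the $y_i$ has completion $\wh\Z$, and hence has abelianization $\Z$. This gives an epimorphism $\xi':\pi_1(N)\to\Z$ whose completion has kernel $\wh F$. By Theorem~\ref{WZ} and Corollary~\ref{fibers}, $\xi'$ is fibered.

\medbreak The fiber has boundary, and its fundamental group has completion $\wh F$. This group is therefore free of rank $3$, and the fiber has Euler characteristic $-2$. The four groups $\cl{x_i}$ have distinct images in the abelianization of $\wh F$, so they are pairwise nonconjugate in $\wh F$. Applying \eqref{punctures} to both fibrations, and using Theorem~\ref{WZ}, we see that each of these four classes comes from a puncture of the new fiber. The only connected surface of Euler characteristic $-2$ with at least four punctures is $\Sigma$.
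\end{proof}

\section{Distinguishing the monodromies}\label{sec:monodromy}
We first deduce Theorem~\ref{main} from Theorem~\ref{curves}.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $N=M_\psi$, with the punctures numbered as in Proposition~\ref{samefiber}. The completions of $\xi$ and $\xi'$ have the same kernel, so $\wh{\xi'}=\mu\wh\xi$ for some $\mu\in\wh\Z^\times$. Write $\varphi^{12}=\Push(\gamma)$ and $\psi^{12}=\Push(\delta)$. Both $\gamma$ and $\delta$ are hyperbolic.

\medbreak The 12-fold cyclic covers of $M$ and $N$ have the same completed fundamental group $G_0$, in which $x_4$ and $x_4'$ generate the same closed normal subgroup. Killing this subgroup fills in the knot \eqref{knot} on both sides. The quotient is thereby identified with $\wh\Pi\times\wh\Z$ in two ways. The resulting automorphism of $\wh\Pi\times\wh\Z$ preserves $\wh\Pi$, which is the image of $\wh F$, and $\wh\Z$, which is the center. So it has the form
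$$(w,s)\mapsto(\theta(w),\mu s).$$
By Proposition~\ref{samefiber}, $\theta$ takes the closure of each peripheral subgroup to a conjugate of itself. Up to conjugacy, only one profinite cusp of $G_0$ meets $\wh F$ in a conjugate of $\cl{x_4}$. Its image is $\cl{(\gamma,1)}$ under the first identification and $\cl{(\delta,1)}$ under the second. Comparing second coordinates shows that $\theta(\gamma)$ is conjugate to $\delta^\mu$.

\medbreak Theorem~\ref{curves} now gives $\mu=\pm1$. After replacing $\psi$ by $\psi^{-1}$ if necessary, we have $\mu=1$. Then $\varphi$ and $\psi$ induce the same permutation of the punctures, since both permutations are read off from the action of an element of $\wh\xi^{-1}(1)$ on the four $\wh F$-conjugacy classes of the $\cl{x_i}$.

\medbreak Isotope the isometry from Theorem~\ref{curves} so that it fixes the basepoint and sends $\gamma$ to $\delta$ in $\Pi$. It then defines a class in $\Mod^\pm(\Sigma)$ that fixes every puncture and conjugates $\Push(\gamma)$ to $\Push(\delta)$. Conjugating $\varphi$ by this class does not change its permutation, so we may assume that $\varphi^{12}=\psi^{12}$.

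\medbreak The centralizer of a hyperbolic matrix in $PGL(2,\Z)$ is infinite cyclic, being the unit group of a real quadratic order modulo $\pm1$. Hence $\varphi$ and $\psi$ have the same image in $PGL(2,\Z)$. So $\varphi\psi^{-1}$ lies in $V$ and fixes every puncture. Therefore $\varphi=\psi$, and $M$ is homeomorphic to $N$.
\end{proof}

It remains to treat curves on $Y$.

\begin{proof}[Proof of Theorem~\ref{curves}]
Write $Y=\HH^2/\Pi$, where $\Pi<SL(2,\Z)$ is freely generated by
$$a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\-2&1\end{pmatrix}.$$
Then $\pm\Pi$ is the principal congruence subgroup of level $2$. The punctures correspond to $a$, $b$ and $ab$, and $\tr(ab)=-2$. For each prime $p$ the inclusion extends to $\rho_p:\wh\Pi\to SL(2,\Z_p)$.

\medbreak\noindent{\it Step 1: for each $p$ there is $h_p\in GL(2,\Q_p)$ such that}
\begin{equation}\label{local}
\rho_p(\theta(w))=h_pwh_p^{-1}\qquad\text{for all }w\in\Pi.
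\end{equation}
This is the classical rigidity of a hypergeometric representation. The automorphism $\theta$ sends each of $a,b,ab$ to a conjugate of a power of itself, and the exponent is a unit of $\wh\Z$, hence odd. So $\rho_p\theta(a)$ and $\rho_p\theta(b)$ are nontrivial unipotent matrices whose product has trace $-2$. In particular their fixed lines differ. In a basis of fixed vectors they are
$\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\v&1\end{smallmatrix}\right)$ with $uv=-4$, and rescaling one basis vector turns them into $a$ and $b$.

\medbreak\noindent{\it Step 2: $\mu=\pm1$.} By \eqref{local}, the image of $\delta^\mu$ in $SL(2,\wh\Z)$ has trace $\tr\gamma$. Put $\tau_k=|\tr\delta^k|$. Since $\tau_0=2$, $\tau_1\ge4$ and $\tau_{k+1}=\tau_1\tau_k-\tau_{k-1}$, we have $\tau_{k+1}\geq2\tau_k$ for $k\geq0$.

As $\mu$ is a unit, for each $k\ge2$ there is an integer $m_k\equiv\mu\pmod{2k}$ with $|m_k|<k$. By Cayley--Hamilton, $\delta^{2k}\equiv-I\pmod{\tau_k}$. Hence $\delta^\mu\equiv\pm\delta^{m_k}$, and
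$$|\tr\gamma|\equiv\pm\tau_{|m_k|}\pmod{\tau_k}.$$
For large $k$ we have $|\tr\gamma|+\tau_{|m_k|}<\tau_k$, which forces $\tau_{|m_k|}=|\tr\gamma|$. So $|m_k|$ is eventually a constant $m$. One sign of $m_k$ recurs as $k$ runs through the factorials, and therefore $\mu=\pm m$. The only integers that are units of $\wh\Z$ are $\pm1$.

Replace $\delta$ by $\delta^\mu$ and compose $\theta$ with an inner automorphism, so that $\theta(\gamma)=\delta$.

\medbreak\noindent{\it Step 3: after a further inner automorphism, $\theta(\gamma)=\delta$ and $\theta(\gamma')=\delta'$, where $\gamma',\delta'\in\Pi$ and the axes of $\gamma$ and $\gamma'$ cross.} The automorphism $\theta$ preserves $\overline{K_j}$ and permutes the conjugates of the closures of its peripheral subgroups. So it acts on the completed fundamental group of the closed surface obtained by filling in the punctures of $Y_j$. If that surface has positive genus, this completion has the same cohomology ring as the surface with any finite coefficients, because surface groups are good in the sense of Serre. Thus $\theta$ multiplies the intersection form by a unit of $\wh\Z$. It sends the class of $g\gamma_j$ to that of $\theta(g)\delta_j$, so
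\begin{equation}\label{nonzero}
\gamma_j\cdot g\gamma_j\ne0\quad\Longrightarrow\quad\delta_j\cdot\theta(g)\delta_j\ne0.
\end{equation}

Let $C(\gamma)$ be the set of $g\in\Pi$ such that the axes of $\gamma$ and $g\gamma g^{-1}$ cross. By proper discontinuity it is a finite union of double cosets of $\langle\gamma\rangle$. Closed geodesics with nonzero intersection number must cross, so $\gamma_j\cdot g\gamma_j\ne0$ implies $g\in\overline{K_j}\,C(\gamma)$ for any $g\in\wh\Pi$. The same holds for $\delta$.

The number $\gamma_j\cdot g\gamma_j$ depends only on the double coset $\langle\gamma\rangle g\langle\gamma\rangle$ in $\Pi/K_j$. By Lemma~\ref{cross} and the pigeonhole principle, a single $g\in C(\gamma)$ makes it nonzero for infinitely many $j$. By \eqref{nonzero}, $\theta(g)\in\overline{K_j}\,C(\delta)$ for these $j$. So $\theta(g)$ lies in the closure of $C(\delta)$, and hence in the closure of one of its finitely many double cosets:
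$$\theta(g)=\delta^{s}g'\delta^{s'}\qquad\text{with }g'\in\Pi,\quad s,s'\in\wh\Z.$$
Compose $\theta$ with conjugation by $\delta^{-s}$. It still sends $\gamma$ to $\delta$, and it now sends $\gamma'=g\gamma g^{-1}$ to $\delta'=g'\delta g'^{-1}$.

\medbreak\noindent{\it Step 4: the isometry.} Apply Step 1 to the new $\theta$, and consider the linear equations
$$X\gamma=\delta X,\qquad X\gamma'=\delta'X$$
for a $2\times2$ matrix $X$. Since the axes of $\gamma$ and $\gamma'$ cross, only scalars commute with both. So the solutions over $\Q_p$ form the line $\Q_ph_p$. The equations have rational coefficients, so their rational solutions also form a line, spanned by a matrix $h\in GL(2,\Q)$ that is proportional to every $h_p$.

By \eqref{local}, for $w\in\Pi$ the rational matrix $hwh^{-1}$ is integral at every prime and congruent to $I$ modulo $2$. Hence $h$ conjugates $\pm\Pi$ into itself. The isometry of $\HH^2$ defined by $h$, which reverses orientation if $\det h<0$, therefore descends to a covering $Y\to Y$. This covering has degree one by comparison of areas, and it takes $\gamma$ to $\delta$.

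Finally, the image of $\pm\Pi$ in $SL(2,\Z/4\Z)$ is abelian of exponent $2$. So \eqref{local} for $p=2$ gives $hwh^{-1}\equiv w\pmod4$ for $w=a,b,ab$. The six matrices $\pm a,\pm b,\pm ab$ are distinct modulo $4$, so the isometry fixes each puncture.
\end{proof}

\section{Further observations}
The argument above also avoids two delicate points in the proof of \cite[Lemma 5.5]{CW}.

\begin{rmk}
That proof concludes by treating roots of pseudo-Anosov classes in $\Mod(\Sigma)$ as unique. They are unique only modulo $V$. If $\varphi$ is a pure pseudo-Anosov class and $1\ne v\in V$, then $(v\varphi)^2=\varphi^2$, although $M_\varphi$ has four cusps and $M_{v\varphi}$ has two. This is why we number the punctures, and why the isometry in Theorem~\ref{curves} is required to fix them.
\end{rmk}

\begin{rmk}
The omnipotence argument compares the orders of $\varphi$ and $\psi$ in finite quotients of $\Mod(\Sigma)$. A profinite isomorphism directly supplies something weaker, namely that they generate conjugate subgroups of $\mathrm{Out}(F/K)$ for each characteristic $K$ of finite index. The conjugating element need not come from $\Mod(\Sigma)$, so passing to a further quotient of the image of $\Mod(\Sigma)$ appears to need an additional argument. In our proof the corresponding passage, from a profinite conjugacy to a mapping class, is made in Steps 3 and 4.
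\end{rmk}

\end{document}
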